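\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Ee}{\mathcal{E}_1}
\newcommand{\Eee}{\mathcal{E}_2}
\newcommand{\wt}{\operatorname{wt}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{Beyond G\"ollnitz' Theorem: A Proof by One Functional Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019, Konan proved an identity for ten-colored partitions with difference
conditions and three forbidden patterns. It extends G\"ollnitz' theorem to four
primary colors. We give a short proof. Once a staircase is removed, the
conditions say that certain blocks of one or two parts appear in decreasing
order, so the generating function $F$ can be written down directly. Two
expressions for one quintic polynomial then show that $F$ is symmetric and that
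$F(a,b,c,d)=(1+aq)F(aq,b,c,d)$, and the identity follows by iteration. No
insertion algorithm or summation formula is needed. A few more lines give the
eleven-colored theorem of Alladi, Andrews and Berkovich.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

\subsection{History}
We use the notation
\[
(x;q)_m=\prod_{k=0}^{m-1}(1-xq^k),\qquad
(x_1,\ldots,x_r;q)_\infty=\prod_{i=1}^r(x_i;q)_\infty,\qquad
T_m=\frac{m(m+1)}2 .
\]
The theorems of Schur \cite{Sc26} and G\"ollnitz \cite{Go67} equate partitions
into distinct parts from given residue classes with partitions that satisfy
difference conditions. Both have colored refinements. For Schur's theorem,
Alladi and Gordon \cite{AG93} use two primary colors $a,b$ and the secondary
color $ab$. For G\"ollnitz' theorem, Alladi, Andrews and Gordon \cite{AAG95} use
three primary and three secondary colors, and the generating function is
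$(-aq,-bq,-cq;q)_\infty$. Their result rests on a multiple sum, the \emph{key
identity}. Alladi and Andrews \cite{AA99} later derived this identity from
Jackson's summation, and Riese \cite{Ri03} found a recursive proof by computer.

Alladi, Andrews and Berkovich \cite{AAB03} reached four primary colors. Order the
\emph{primary} colors $a,b,c,d$ and the six \emph{secondary} colors by
\begin{equation}\label{colors}
ab<ac<ad<a<bc<bd<b<cd<c<d ,
\end{equation}
and write $k_p$ for the integer $k$ in color $p$. Let $\Eee$ be the set of finite
sequences of colored integers in which primary parts are at least $1$, secondary
parts are at least $2$, and any two consecutive parts $k_p,l_r$ satisfy
\begin{equation}\label{gap}
k-l\geq
\begin{cases}
1&\text{if $p>r$, or if $p=r$ is primary,}\\
2&\text{otherwise.}
\end{cases}
\end{equation}
For a colored partition $\nu$, let $|\nu|$ be the sum of its parts. Let $C(\nu)$
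be the product of their colors, as a monomial in commuting variables $a,b,c,d$.
Put $\epsilon(\nu)=1$ if $1_a$ is a part of $\nu$, and $\epsilon(\nu)=0$
otherwise.

\begin{theo}[Alladi--Andrews--Berkovich]\label{aab}
Consider the pairs $(\nu,\kappa)$ in which $\nu\in\Eee$ and $\kappa$ is a
partition in the color $abcd$ whose parts differ by at least $4$ and are all at
least $4+2\tau-\epsilon(\nu)$, where $\tau$ is the number of parts of $\nu$. Then
\[
\sum_{(\nu,\kappa)}C(\nu)C(\kappa)\,q^{|\nu|+|\kappa|}
=(-aq,-bq,-cq,-dq;q)_\infty .
\]
\end{theo}

Their proof goes through a four parameter key identity, a sevenfold sum whose
evaluation relies on Bailey's ${}_6\psi_6$ summation \cite{AAB00,AAB03}. Konan
\cite{KoI} found an equivalent theorem in which forbidden patterns replace the
color $abcd$. That theorem is our subject.

\subsection{Statement of Results}
Let $\Ee$ be the set of sequences $\nu=(\nu_1,\ldots,\nu_s)$, $s\geq0$, of
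integers in the colors \eqref{colors} with the following three properties.
\begin{itemize}
\item[(i)] Primary parts are at least $1$ and secondary parts are at least $2$.
\item[(ii)] Each difference $\nu_i-\nu_{i+1}$ is at least the corresponding entry
of the table
\begin{equation}\label{table}
\begin{array}{|c|cccc|ccc|cc|c|}
\hline
{}_{\nu_i}\backslash^{\nu_{i+1}}&ab&ac&ad&a&bc&bd&b&cd&c&d\\
\hline
ab&2&2&2&2&2&2&2&2&2&2\\
ac&1&2&2&2&2&2&2&2&2&2\\
ad&1&1&2&2&\underline{1}&2&2&2&2&2\\
a&1&1&1&1&2&2&2&2&2&2\\
\hline
bc&1&1&1&1&2&2&2&2&2&2\\
bd&1&1&1&1&1&2&2&2&2&2\\
b&1&1&1&1&1&1&1&2&2&2\\
\hline
cd&\underline{0}&1&1&1&1&1&1&2&2&2\\
c&1&1&1&1&1&1&1&1&1&2\\
\hline
d&1&1&1&1&1&1&1&1&1&1\\
\hline
\end{array}\,.
\end{equation}
This is the rule \eqref{gap}, with the two underlined entries lowered by one.
\item[(iii)] No three consecutive parts form one of the patterns
\begin{equation}\label{patterns}
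\begin{gathered}
((k+2)_{cd},(k+2)_{ab},k_c),\qquad ((k+2)_{cd},(k+2)_{ab},k_d),\\
((k+2)_{ad},(k+1)_{bc},k_a),
\end{gathered}
\end{equation}
with the single exception that $(3_{ad},2_{bc},1_a)$ may occur.
\end{itemize}

\begin{theo}[Konan]\label{main}
For non-negative integers $u,v,w,t,n$, let $B(u,v,w,t,n)$ count the $\nu\in\Ee$
with $C(\nu)=a^ub^vc^wd^t$ and $|\nu|=n$. Let $A(u,v,w,t,n)$ count the partitions
of $n$ into $u,v,w,t$ parts of the respective colors $a,b,c,d$, parts of the same
color being distinct. Then $A(u,v,w,t,n)=B(u,v,w,t,n)$. Equivalently,
\begin{equation}\label{goal}
F(a,b,c,d):=\sum_{\nu\in\Ee}C(\nu)\,q^{|\nu|}=(-aq,-bq,-cq,-dq;q)_\infty .
\end{equation}
\end{theo}

We know of three earlier routes to Theorem \ref{main}. The proof in \cite{KoI}
adapts an algorithm of Bressoud \cite{Br80} that repeatedly merges and crosses
parts. It controls this algorithm and its inverse by two inductions, each with a
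case analysis. The theorem is also a special case of a more involved result for
any number of primary colors \cite{KoII}. Finally, it follows from Theorem
\ref{aab} by the second bijection of \cite{KoI}.

We show directly that $F$ is symmetric in $a,b,c,d$ and satisfies
\begin{equation}\label{func}
F(a,b,c,d)=(1+aq)\,F(aq,b,c,d).
\end{equation}
These two facts give \eqref{goal} at once. The proof quotes no earlier result,
and its only computation is the expansion of four products of degree at most
five. Unlike Konan's proof, it does not produce a bijection.

Several of the tools are borrowed. The subtraction of a staircase and the
separation of cases by the smallest part are used in \cite[\S4]{AAB03} to derive
the key identity. The series we reach in Proposition \ref{gf} is the sum side of
that identity in the usual constant term form, and we claim no novelty for the
series or for its symmetric rewriting \eqref{sym}. Shifting one parameter by $q$
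and iterating is a classical way to evaluate $q$-beta integrals, as in
\cite{As83}. For three colors, the recursive proof in \cite{Ri03} is the closest
in spirit. What we add is the reading of the forbidden patterns as an ordering of
blocks (Lemma \ref{blocks}) and the derivation of \eqref{func} from the
polynomial identity \eqref{NB}.

Section \ref{prelim} fixes the notation and proves three lemmas. Section
\ref{count} writes down $F$, and Section \ref{proof} proves Theorem \ref{main}.
In Section \ref{quat} we deduce Theorem \ref{aab}.

\section{Preliminaries}\label{prelim}

\subsection{The setup}
A \emph{letter} is a colored integer $k_p$ with $k\in\mathbb Z$ and $p$ as in
\eqref{colors}. We write $k_p\succ l_r$ if $k>l$, or if $k=l$ and $p>r$. To a
sequence $\nu=(\nu_1,\ldots,\nu_s)$ we attach the word
\[
\omega(\nu)=(\nu_1-s)\,(\nu_2-(s-1))\cdots(\nu_s-1),
\]
where the subtractions do not affect the colors.

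A \emph{rise} is one of the two-letter words
\[
X_k=k_{ad}\,k_{bc},\qquad Y_k=k_{cd}\,(k+1)_{ab}\qquad(k\in\mathbb Z).
\]
In a rise the second letter is greater than the first. Both letters are
secondary, and the second letter of a rise is never the first letter of a rise.
We call a word \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(W1)] For any two consecutive letters $x\,y$, either $x\succ y$, or $x=y$
is primary, or $x\,y$ is a rise.
\item[(W2)] If a rise $x\,y$ is immediately followed by a letter $x'$, then
$x\succeq x'$.
\end{itemize}

A \emph{block} is a single letter or a rise. We extend $\succ$ to blocks by
placing each rise immediately above its first letter:
\begin{equation}\label{order}
\begin{aligned}
\cdots\prec0_{ad}&\prec X_0\prec0_a\prec0_{bc}\prec0_{bd}\prec0_b\prec0_{cd}\\
&\prec Y_0\prec0_c\prec0_d\prec1_{ab}\prec1_{ac}\prec1_{ad}\prec X_1\prec\cdots .
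\end{aligned}
\end{equation}
A finite sequence of blocks $K_1\succeq K_2\succeq\cdots$ is \emph{sorted} if
$K_i\succ K_{i+1}$ whenever $K_i$ is a single secondary letter.

All series are formal. Put $R=\mathbb Z[[a,b,c,d,q]]$. The staircase will be
restored by the $R$-linear map
\[
L:R[[z]]\to R,\qquad L\Big(\sum_{s\geq0}f_sz^s\Big)=\sum_{s\geq0}f_s\,q^{T_s}.
\]
It commutes with permutations of $a,b,c,d$ and with the substitution
$a\mapsto aq$. Since $T_{s+1}=T_s+s+1$, it satisfies
\begin{equation}\label{shift}
L\big(zf(z)\big)=L\big(qf(qz)\big).
\end{equation}
Finally, let $e_i$ be the elementary symmetric polynomials in $a,b,c,d$, and set
\[
N(a,b,c,d)=1+(e_3-e_4)z^2+e_4(e_1-1)z^3+e_4^2z^5 .
\]

\subsection{Technical lemmas}

\begin{lem}[\textbf{Removing the staircase}]\label{stair}
The map $\nu\mapsto\omega(\nu)$ is a bijection
\begin{enumerate}
\item from the $\nu\in\Ee$ without the part $1_a$ onto the admissible words that
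are empty or end in a letter $\succeq0_b$ other than $0_{cd}$;
\item from the $\nu\in\Ee$ with the part $1_a$ onto the words $\omega'\,0_a$,
where $\omega'$ is an admissible word that is empty or ends in a letter
$\succeq0_a$.
\end{enumerate}
\end{lem}

\begin{lem}[\textbf{Sorting into blocks}]\label{blocks}
Concatenation is a bijection from sorted sequences of blocks onto admissible
words. The last letter is $\succeq0_a$ if and only if the last block is
$\succeq X_0$. The last letter is $\succeq0_b$ if and only if the last block is
$\succeq0_b$.
\end{lem}

\begin{lem}[\textbf{Two expressions for $N$}]\label{poly}
With $N=N(a,b,c,d)$, we have
\begin{align}
N&=(1-az)(1-abcdz^2)(1+bcdz^2)\notag\\
&\qquad+az(1+bcz)(1+bdz)(1+cdz),\label{NA}\\
(1+a)N&=(1+abz)(1+acz)(1+adz)(1+bcdz^2)\notag\\
&\qquad+a(1-bz)(1-cz)(1-dz)(1-abcdz^2).\label{NB}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{stair}]
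The map is a bijection from all finite sequences of colored integers onto all
words, so it is enough to translate the conditions (i)--(iii).

Each difference of consecutive parts drops by one. The rule \eqref{gap} thus
becomes ``$x\succ y$, or $x=y$ is primary''. The two lowered entries of
\eqref{table} allow in addition exactly the rises. Hence (ii) is equivalent to
(W1), which we assume from now on.

The patterns \eqref{patterns} become the factors $Y_l\,l_c$, $Y_l\,l_d$ and
$X_l\,l_a$. By \eqref{colors}, these are exactly the factors $x\,y\,x'$ in which
$x\,y$ is a rise and $x\prec x'\prec y$. But (W1) already forces $x'\prec y$
after a rise, because $y$ is secondary and does not begin a rise. Hence avoiding
all the patterns \eqref{patterns} is equivalent to (W2).

Every entry of \eqref{table} is positive, except for a $0$ in the secondary
column $ab$. So a part that precedes a part satisfying (i) is at least $2$. It
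follows that (i) need only be imposed on the last part, and that $1_a$ can then
occur only as the last part. For a non-empty word, (i) therefore says that the
last letter is $0_a$, or $0_b$, or $\succeq0_c$.

If $1_a$ is not a part, the exception in (iii) plays no role, and we obtain (1).
If $1_a$ is a part, then $\omega(\nu)=\omega'\,0_a$. The only pattern in
\eqref{patterns} that ends in $1_a$ is the permitted one, so (iii) is equivalent
to (W2) for $\omega'$ alone. Condition (W1) for a final pair $x\,0_a$ says that
$x\succeq0_a$. This gives (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{blocks}]
Two rises cannot overlap. So every word has a unique factorization into blocks
in which each rise occurring in the word is a block. Let $K,K'$ be consecutive
blocks of this factorization, with first letters $x,x'$. At their junction, (W1)
and (W2) require exactly the following.
\begin{itemize}
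\item If $K$ is a primary letter or a rise, they require $x\succeq x'$. Here $K$
is the greatest block that begins with $x$, so this means $K\succeq K'$.
\item If $K$ is a secondary letter, they require $x\succ x'$. Here $K$ is the
least block that begins with $x$, so this means $K\succ K'$.
\end{itemize}
Thus a word is admissible if and only if its factorization is sorted. Moreover,
for consecutive blocks $K,K'$ of any sorted sequence, the last letter of $K$ is
$\succeq x\succeq x'$. So no rise straddles a junction, and the sequence is the
factorization of its concatenation. This proves the bijection.

The last two claims are clear when the last block is a letter. Among the rises,
both conditions in the first claim select the $X_k$ and $Y_k$ with $k\geq0$. Both
conditions in the second claim select the $X_k$ with $k\geq1$ and the $Y_k$ with
$k\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
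Put $\alpha=b+c+d$, $\beta=bc+bd+cd$ and $\gamma=bcd$, so that
\[
N=1+\big(a\beta+(1-a)\gamma\big)z^2+a\gamma(a-1+\alpha)z^3+a^2\gamma^2z^5 .
\]
The four products in \eqref{NA} and \eqref{NB}, in order, have the coefficients
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
z^0&z^1&z^2&z^3&z^4&z^5\\
\hline
1&-a&(1-a)\gamma&a(a-1)\gamma&-a\gamma^2&a^2\gamma^2\\
0&a&a\beta&a\alpha\gamma&a\gamma^2&0\\
\hline
1&a\alpha&a^2\beta+\gamma&a^3\gamma+a\alpha\gamma&a^2\beta\gamma&a^3\gamma^2\\
a&-a\alpha&a\beta-a^2\gamma&a^2\alpha\gamma-a\gamma&-a^2\beta\gamma&a^2\gamma^2\\
\hline
\end{array}\,.
\]
The first two rows add up to $N$, and the last two add up to $(1+a)N$.
\end{proof}

\section{The generating function of $\Ee$}\label{count}

Give the letter $k_p$ the weight $p\,q^kz$, and give a word the product of the
weights of its letters. For $\nu\in\Ee$ we then have
\begin{equation}\label{restore}
L\big(\wt\omega(\nu)\big)=C(\nu)\,q^{|\nu|}.
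\end{equation}
For example, the partition
$(11_c,10_{cd},10_{ab},6_d,5_{ab},3_{ad},2_{bc},1_a)$ from \cite{KoI} has the word
\[
3_c\ \underbrace{3_{cd}\,4_{ab}}_{Y_3}\ 1_d\ 1_{ab}\
\underbrace{0_{ad}\,0_{bc}}_{X_0}\ 0_a .
\]
This is the sorted sequence $3_c\succ Y_3\succ1_d\succ1_{ab}\succ X_0$, followed
by $0_a$.

\begin{prop}\label{gf}
We have $F(a,b,c,d)=L\big(U(z)+azV(z)\big)$, where
\begin{align*}
U(z)&=(1+bcdz^2)\,
\frac{(-abqz,-acqz,-adqz,-bcqz,-bdqz,-cdqz;q)_\infty}
{(aqz,bz,cz,dz,abcdqz^2;q)_\infty},\\
V(z)&=\frac{(-abqz,-acqz,-adqz,-bcz,-bdz,-cdz;q)_\infty}
{(az,bz,cz,dz,abcdz^2;q)_\infty}.
\end{align*}
\end{prop}

\begin{proof}
A sorted sequence is determined by the multiplicities of its blocks. A single
secondary letter $K$ occurs at most once, and contributes the factor $1+\wt K$.
Any other block $K$ may be repeated freely, and contributes $1/(1-\wt K)$. The
rises $X_0,Y_0,X_1,Y_1,\ldots$ have the weights $abcd\,q^jz^2$ for
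$j=0,1,2,3,\ldots$.

By Lemmas \ref{stair} and \ref{blocks}, the partitions with the part $1_a$
correspond to the sorted sequences of blocks $\succeq X_0$, followed by $0_a$.
Reading the blocks off \eqref{order}, we find that their words have total weight
$azV(z)$.

The other partitions correspond to the sorted sequences of blocks $\succeq0_b$
that do not end in $0_{cd}$. The last condition says that the block $0_{cd}$
occurs only if $0_b$ does. These two blocks together contribute
\[
\frac{1+bz\cdot cdz}{1-bz},
\]
and the blocks $\succeq Y_0$ contribute the remaining factors of $U(z)$. Now
apply \eqref{restore}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We compare $U$ and $V$ with the product
\[
P(a,b,c,d)=\frac{(-abqz,-acqz,-adqz,-bcqz,-bdqz,-cdqz;q)_\infty}
{(az,bz,cz,dz,abcdz^2;q)_\infty},
\]
using only the rule $(x;q)_\infty=(1-x)(xq;q)_\infty$.

\subsection{Symmetry}
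We have
\begin{align*}
U(z)&=(1-az)(1-abcdz^2)(1+bcdz^2)\,P(a,b,c,d),\\
V(z)&=(1+bcz)(1+bdz)(1+cdz)\,P(a,b,c,d).
\end{align*}
By Proposition \ref{gf} and \eqref{NA},
\begin{equation}\label{sym}
F(a,b,c,d)=L\big(N(a,b,c,d)\,P(a,b,c,d)\big).
\end{equation}
Since $N$ and $P$ are symmetric in $a,b,c,d$, so is $F$.

\subsection{The functional equation}
We also have
\begin{align*}
U(z)&=(1+abqz)(1+acqz)(1+adqz)(1+bcdz^2)\,P(aq,b,c,d),\\
V(qz)&=(1-bz)(1-cz)(1-dz)(1-abcdqz^2)\,P(aq,b,c,d).
\end{align*}
Starting from Proposition \ref{gf}, we apply \eqref{shift}, and then \eqref{NB}
and \eqref{sym} with $aq$ in place of $a$:
\begin{align*}
F(a,b,c,d)&=L\big(U(z)+aq\,V(qz)\big)\\
&=(1+aq)\,L\big(N(aq,b,c,d)\,P(aq,b,c,d)\big)\\
&=(1+aq)\,F(aq,b,c,d).
\end{align*}
This is \eqref{func}. By symmetry, the same equation holds in each of the four
variables. Hence, for every $m\geq1$,
\[
F(a,b,c,d)=(-aq;q)_m(-bq;q)_m(-cq;q)_m(-dq;q)_m\,F(aq^m,bq^m,cq^m,dq^m).
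\]
Only the empty partition has $C(\nu)=1$, so the last factor is congruent to $1$
modulo $q^m$. Letting $m\to\infty$ gives \eqref{goal}. The coefficients of
$a^ub^vc^wd^tq^n$ on its two sides are $B(u,v,w,t,n)$ and $A(u,v,w,t,n)$, and the
theorem is proved. \qed

\section{Proof of Theorem \ref{aab}}\label{quat}

In \cite[\S5]{KoI}, Konan turns the pairs that we call rises into parts of color
$abcd$ by a bijection. Here is the same idea in terms of series.

The partitions in $\Eee$ are the partitions in $\Ee$ whose words contain no rise.
In the proof of Proposition \ref{gf}, the multiplicities of the rises are
independent of those of the other blocks. They contribute the factor
$1/(abcdqz^2;q)_\infty$ to $U$ and the factor $1/(abcdz^2;q)_\infty$ to $V$.
Therefore
\[
F(a,b,c,d)=\sum_{\nu\in\Eee}
L\left(\frac{\wt\omega(\nu)}{(abcd\,q^{1-\epsilon(\nu)}z^2;q)_\infty}\right).
\]
Fix $\nu\in\Eee$ with $\tau$ parts, and write $\epsilon=\epsilon(\nu)$. By
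Euler's expansion $1/(x;q)_\infty=\sum_{Q\geq0}x^Q/(q;q)_Q$, the term indexed by
$\nu$ equals
\[
C(\nu)\,q^{|\nu|}\sum_{Q\geq0}(abcd)^Q\,
\frac{q^{(1-\epsilon)Q+T_{\tau+2Q}-T_\tau}}{(q;q)_Q}
=C(\nu)\,q^{|\nu|}\sum_{Q\geq0}(abcd)^Q\,
\frac{q^{(4+2\tau-\epsilon)Q+4\binom Q2}}{(q;q)_Q}.
\]
The last fraction is the generating function for partitions into $Q$ parts that
differ by at least $4$ and are all at least $4+2\tau-\epsilon$. So $F(a,b,c,d)$
is the sum in Theorem \ref{aab}, and that theorem follows from \eqref{goal}. \qed

\end{document}
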